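\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\W{\mathcal{W}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}

\title{\bf An elementary proof of compactness\\
for $W^{2,2}$-conformal immersions into $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Kuwert and Li on conformal immersions
of closed Riemann surfaces with genus $p$ and bounded Willmore energy. If the
conformal types converge, then up to M\"obius transformations a subsequence
converges to a branched conformal immersion, which is unbranched and embedded
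for energy bounds below $8\pi$. If they diverge, then the energy is
asymptotically at least $\min(8\pi,\omega^n_p)$. The conformal factor and the
branch points are both controlled by one inequality for the holonomy of a
circle, and degeneration is studied on a single flat neck. The proof does not
use compensated compactness, varifolds or nodal surfaces.
\end{abstract}

\section{Introduction}

Let $n\geq 3$. An immersion $f:\Sigma\to\R^n$ of a closed, connected, oriented
surface, with induced metric $g$ and mean curvature vector $H$, has Willmore
energy
$$
\W(f)=\frac14\int_\Sigma |H|^2\,d\mu_g .
$$
We write $\beta^n_p$ for the infimum of $\W$ over smooth immersions of genus
$p$, and put
$$
\omega^n_p=\min\Big\{4\pi+\sum_i(\beta^n_{p_i}-4\pi):\ \sum_i p_i=p,\
1\leq p_i<p\Big\},\qquad \omega^n_1=\infty .
$$
Consider $W^{2,2}$ conformal immersions $f_k:\Sigma_k\to\R^n$ of Riemann
surfaces of genus $p$, with $\W(f_k)\leq\Lambda$. Kuwert and Li \cite{KL} proved
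the following. If the $\Sigma_k$ converge in moduli space, then modulo M\"obius
transformations the $f_k$ subconverge, weakly in $W^{2,2}_{loc}$ off a finite
set, to a branched conformal immersion, and there are no branch points when
$\Lambda<8\pi$. If the $\Sigma_k$ diverge, then
$\liminf\W(f_k)\geq\min(8\pi,\omega^n_p)$. These two statements are Theorems
\ref{converge} and \ref{diverge} below. Kuwert and Sch\"atzle \cite{KS} had
obtained compactness below this threshold for $n=3$, and under an additional
bound for $n=4$. Independent proofs in all codimensions are due to Rivi\`ere
\cite{R1,R2}.

The proof in \cite{KL} rests on the compensated compactness estimate of
M\"uller and \v{S}ver\'ak \cite{MS}, H\'elein's convergence theorem \cite{H},
a blowup at the branch points, and Simon's monotonicity formula with its
density and diameter bounds \cite{S}. For $p\geq2$ it then passes to the
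Deligne--Mumford limit and renormalizes each component separately. Moving frame
estimates and the nodal limit remain the basic tools in later treatments, see
\cite{LR,LMR,SSW}.

Here we replace this machinery by three observations, each of which has a proof
of a few lines.
\begin{itemize}
\item[(1)] Write $g=e^{2u}|dz|^2$. Up to an error \emph{quadratic} in the second
fundamental form, the flux of $Du$ through a circle lies in $2\pi\Z$. Hence $u$
almost has the mean value property. The same inequality shows that the order of
an isolated singularity is an integer.
\item[(2)] By duality and the maximum principle, the $L^2$ oscillation of a
function on a coordinate disk is bounded by the $L^1$ norm of its Laplacian on
the closed surface. The constant is universal, so that convergent and divergent
sequences are covered by the same proposition.
\item[(3)] The distribution $\Delta\log|f-y|+\frac18|H|^2\mu_g$ is a positive
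measure of mass $\frac12\W(f)$. It assigns mass at least $2\pi$ to each preimage
of $y$, and asymptotically at least $2\pi$ to each sheet of a long flat neck.
\end{itemize}
A divergent sequence always contains such a neck. Below $8\pi$, observation (3)
forces the neck to have one sheet and to separate the surface. We then cut once
and close up the two pieces with two parts of a round sphere. Apart from linear
elliptic theory, we quote only classical facts on Riemann surfaces: the
continuous dependence of isothermal charts, uniformization, Mumford's
compactness theorem and the collar lemma.

Several ideas are borrowed. Integrating a quadratic estimate over concentric
circles is the mechanism behind Wente's inequality \cite{We}, see also
\cite{To}; we apply it directly to the holonomy. Estimates which are uniform in
the conformal class, and finer than (2), are proved in \cite{LR,LS}. The
identity behind (3) is a pointwise form of Simon's identity \cite{S}, the
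resulting bounds on area and multiplicity are those of Li and Yau \cite{LY},
and reading off a multiplicity from a logarithm is Lelong's device. The outline
of Proposition \ref{local} follows \cite{KL,R1}. Necks have been analyzed in
much more detail in \cite{R2,CL,BR,SSW}, and comparison surfaces made by cutting
and extending Cauchy data go back to \cite{S}, see also \cite{KS}.

Section 2 contains the basic formulas, the estimates in (1) and (2), and a
smoothing lemma. In Section 3 we derive the mean value inequality, describe the
branch points and prove (3). The two parts of the theorem are proved in
Sections 4 and 5.

\section{$W^{2,2}$ conformal immersions}

Surfaces are assumed to be connected. We write $D_r(z)\subset\C$ for open disks,
$D_r=D_r(0)$, $D=D_1$, and $v_B$ for the mean value of $v$ on a set $B$.

As in \cite{KL}, a \emph{conformal immersion} of a Riemann surface $M$ is a map
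$f\in W^{2,2}_{loc}(M,\R^n)$ such that in holomorphic charts
$\langle\partial_if,\partial_jf\rangle=e^{2u}\delta_{ij}$ with
$u\in L^\infty_{loc}$. Then $f$ is locally Lipschitz and $u\in W^{1,2}_{loc}$.
We put $A_{ij}=(\partial^2_{ij}f)^\perp$ and $K=\frac12(|H|^2-|A|^2)$, where
norms are taken with respect to $g$. Thus $|K|\leq\frac12|A|^2$ and
$|H|^2\leq2|A|^2$. Differentiating the conformality relations, one finds that
$\Delta f=e^{2u}H$ and that the frame $e_j=e^{-u}\partial_jf$ satisfies
\begin{equation}\label{frame}
\langle \partial_1e_1,e_2\rangle=-\partial_2u,\qquad
\langle \partial_2e_1,e_2\rangle=\partial_1u,\qquad
(\partial_ie_j)^\perp=e^{-u}A_{ij}.
\end{equation}
Taking the curl gives, in the sense of distributions,
$$
-\Delta u=\langle\partial_1e_1,\partial_2e_2\rangle
-\langle\partial_2e_1,\partial_1e_2\rangle=Ke^{2u}.
$$
If $g=e^{2\lambda}h$ for a smooth conformal metric $h$, this reads
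\begin{equation}\label{liouville}
-\Delta_h\lambda=Ke^{2\lambda}-K_h .
\end{equation}
On a closed surface of genus $p$ we get $\int K\,d\mu_g=4\pi(1-p)$, and hence
\begin{equation}\label{total}
\int_\Sigma|A|^2\,d\mu_g=4\W(f)+8\pi(p-1).
\end{equation}
Since $(|A|^2-\frac12|H|^2)\,d\mu_g$ is pointwise conformally invariant,
it also follows that $\W(\sigma\circ f)=\W(f)$ for each M\"obius transformation
$\sigma$ which is finite on $f(\Sigma)$.

\subsection{The holonomy of a circle}

\begin{lem}\label{holonomy}
Let $f$ be a conformal immersion of a domain $U\subset\C$, and let $z\in\C$. For
almost every $r$ such that $C_r=\partial D_r(z)$ lies in $U$, we have
$$
\Big|\exp\Big(i\int_{C_r}\partial_ru\,ds\Big)-1\Big|
\leq\frac{\pi r}{2}\int_{C_r}|A|^2e^{2u}\,ds .
$$
\end{lem}

\begin{proof}
For almost every $r$ the unit vector $\tau=(e_1-ie_2)/\sqrt2\in\C^n$ is
absolutely continuous on $C_r$. Parametrizing $C_r$ counterclockwise by arclength
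$s\in[0,2\pi r]$, we have by \eqref{frame}
$$
\tau'=i(\partial_ru)\,\tau+N,\qquad |N|^2\leq\tfrac12|A|^2e^{2u},
$$
where the real and imaginary parts of $N$ are normal to $f$. Put
$\xi(s)=\exp(-i\int_0^s\partial_ru)\,\tau(s)$ and $L(s)=\int_0^s|N|$. Then
$|\xi'|=L'$, and $(\xi',\xi)=0$ for the Hermitian product. Therefore
$$
\Big|\frac{d}{ds}\big(\xi(s),\xi(0)\big)\Big|
=\big|\big(\xi'(s),\xi(0)-\xi(s)\big)\big|\leq L'(s)L(s).
$$
Integration yields
$|(\xi(2\pi r),\xi(0))-1|\leq\frac12L(2\pi r)^2\leq\pi r\int_{C_r}|N|^2$.
As $\tau$ is periodic, $(\xi(2\pi r),\xi(0))=\exp(-i\int_{C_r}\partial_ru)$.
\end{proof}

\subsection{A universal oscillation bound}

\begin{lem}\label{osc}
Let $\Sigma$ be a closed Riemann surface with a smooth conformal metric $h$, and
identify $D_2$ with a subset of $\Sigma$ by a holomorphic chart. If
$\lambda\in L^2(\Sigma)$ and $\Delta_h\lambda\in L^1(\Sigma)$, then
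$$
\|\lambda-\lambda_D\|_{L^2(D)}\leq C\int_\Sigma|\Delta_h\lambda|\,d\mu_h .
$$
Here the left hand side refers to Lebesgue measure $dx$, and $C$ is universal.
\end{lem}

\begin{proof}
Given $\xi\in C^\infty_0(D)$ with $\int\xi\,dx=0$, solve
$\Delta_h\psi\,d\mu_h=\xi\,dx$ on $\Sigma$ with $\psi_{D_2}=0$. By the
Poincar\'e inequality on $D_2$ and conformal invariance of the Dirichlet integral,
$$
\|\psi\|^2_{L^2(D_2)}\leq C\int_\Sigma|d\psi|_h^2\,d\mu_h=-C\int_D\xi\psi\,dx .
$$
Thus $\|\psi\|_{L^2(D_2)}\leq C\|\xi\|_{L^2}$, and the interior estimate for
$\Delta\psi=\xi$ gives $|\psi|\leq C\|\xi\|_{L^2}$ on $\overline D$. Outside
$\overline D$ the function $\psi$ is harmonic, so this bound holds on all of
$\Sigma$. Hence
$$
\Big|\int_D\lambda\xi\,dx\Big|=\Big|\int_\Sigma\psi\,\Delta_h\lambda\,d\mu_h\Big|
\leq C\|\xi\|_{L^2}\int_\Sigma|\Delta_h\lambda|\,d\mu_h ,
$$
and the claim follows by duality.
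\end{proof}

When two coordinate disks overlap, the two mean values can be compared on the
intersection. Following chains of disks, we obtain for any fixed disk
$B\subset\Sigma$
\begin{equation}\label{chain}
\|\lambda-\lambda_B\|_{L^2(\Sigma)}\leq C(\Sigma,h,B)\,
\|\Delta_h\lambda\|_{L^1(\Sigma)}.
\end{equation}

\subsection{Nondegenerate maps}

We call a $W^{2,2}$ map $f$, not necessarily conformal, \emph{nondegenerate} if
$c|\xi|\leq|Df\cdot\xi|\leq c^{-1}|\xi|$ almost everywhere, for some $c>0$ and a
fixed reference metric. In coordinates, both $|A|^2d\mu_g$ and $|H|^2d\mu_g$
have the form $|Q(Df)D^2f|^2dx$, where $Q$ is continuous on the matrices of rank
two. Along sequences with a common constant $c$, their integrals are therefore
lower semicontinuous under weak $W^{2,2}$ convergence and continuous under strong
convergence. The next lemma is a well-known application of an argument of Schoen
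and Uhlenbeck \cite{SU}.

\begin{lem}\label{smooth}
If $\Sigma$ is closed and oriented of genus $p$, and $f\in W^{2,2}(\Sigma,\R^n)$
is nondegenerate, then $\W(f)\geq\beta^n_p$.
\end{lem}

\begin{proof}
Take a partition of unity $\chi_i$ subordinate to a finite atlas. Let
$f_{i,\eps}$ be the mollification of $f$ in the $i$-th chart, and
$f_\eps=\sum\chi_if_{i,\eps}$. Then $f_\eps\to f$ in $W^{2,2}$, and
$Df_\eps=\sum\chi_iDf_{i,\eps}+O(\eps)$ because $f$ is Lipschitz and
$\sum D\chi_i=0$. In any chart of the atlas near $x\in{\rm spt}\,\chi_i$, the
matrix $Df_{i,\eps}(x)$ is, up to $O(\eps)$, an average of $Df$ over
$D_{C\eps}(x)$ with weight at most $C\eps^{-2}$. So by the Poincar\'e inequality
$$
\frac{1}{\pi\eps^2}\int_{D_\eps(x)}|Df_\eps(x)-Df(x')|\,dx'
\leq C\|D^2f\|_{L^2(D_{C\eps}(x))}+C\eps\to0,
$$
uniformly in $x$. For small $\eps$ the $f_\eps$ are thus smooth immersions,
nondegenerate with a common constant, and $\beta^n_p\leq\W(f_\eps)\to\W(f)$.
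\end{proof}

\section{The conformal factor and isolated singularities}

Regular points and punctures are treated together.

\begin{pro}\label{mean}
Let $f$ be a conformal immersion of $D\setminus\{0\}$ with $u\in L^2(D)$ and
$\int_D|A|^2d\mu_g\leq2\pi$. Then $u=m\log|z|+v$, where $m\in\Z$, $v\in C^0(D)$
and
\begin{equation}\label{meanvalue}
|v(z)-v_{D_r(z)}|\leq\frac\pi8\int_{D_r(z)}|A|^2\,d\mu_g
\qquad\mbox{whenever }D_r(z)\subset\subset D .
\end{equation}
In particular, if $f$ is a conformal immersion of $D$, then $m=0$ and
\begin{equation}\label{sup}
\|u\|_{L^\infty(D_{1/2})}\leq C\big(1+\|u\|_{L^2(D)}\big).
\end{equation}
\end{pro}

\begin{proof}
The Newtonian potential of $Ke^{2u}\in L^1(D)$ belongs to $W^{1,1}(D)\subset
L^2(D)$. It differs from $u$ by an $L^2$ function which is harmonic in
$D\setminus\{0\}$. In the Fourier expansion of this function, the only singular
term compatible with square integrability is $\log|z|$. Therefore
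$$
u=m\log|z|+v,\qquad m\in\R,\quad v\in W^{1,1}_{loc}(D),\quad
-\Delta v=Ke^{2u}\mbox{ in }D .
$$
Fix $z\in D$ and let $C_r=\partial D_r(z)$. For almost every $r<1-|z|$ we have
$$
\Theta(r):=\int_{C_r}\partial_rv\,ds=-\int_{D_r(z)}K\,d\mu_g\in[-\pi,\pi].
$$
The flux of $Du$ through $C_r$ is $\Theta(r)$ if $r<|z|$, and
$\Theta(r)+2\pi m$ if $r>|z|$.

First take $z=0$. Since $|A|^2e^{2u}$ is integrable, the right hand side in
Lemma \ref{holonomy} tends to zero along a sequence of admissible radii
$r\searrow0$. Also $\Theta(r)\to0$, so $e^{2\pi im}=1$, that is $m\in\Z$.

For arbitrary $z$ the term $2\pi m$ now drops out of Lemma \ref{holonomy}, and
$$
\frac2\pi|\Theta(r)|\leq|e^{i\Theta(r)}-1|\leq\frac{\pi r}{2}
\int_{C_r}|A|^2e^{2u}\,ds .
$$
The mean value $\bar v(r)$ of $v$ on $C_r$ has derivative $\Theta(r)/2\pi r$.
Hence the oscillation of $\bar v$ on $(0,r)$ is at most
$\frac\pi8\int_{D_r(z)}|A|^2d\mu_g$, and the same quantity bounds
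$|v_{D_\varrho(z)}-v_{D_r(z)}|$ for $\varrho<r$. It follows that the continuous
functions $z\mapsto v_{D_\varrho(z)}$ converge locally uniformly as
$\varrho\searrow0$. Their limit represents $v$ and satisfies \eqref{meanvalue}.
\end{proof}

\begin{cor}\label{branch}
Suppose in addition that $\mu_g(D)<\infty$. Then $m\geq0$, and $f$ extends to a
locally Lipschitz map in $W^{2,2}_{loc}(D,\R^n)$.
\end{cor}

\begin{proof}
As $|z|^{2m}$ is integrable near the origin, we have $m\geq0$. Thus $e^u$ and
$Df$ are bounded there. By a cutoff argument the equation $\Delta f=e^{2u}H$
then holds across the origin, and its right hand side is in $L^2_{loc}(D)$.
\end{proof}

Let $\Sigma$ be closed. By a \emph{branched conformal immersion} we mean a
Lipschitz map $f\in W^{2,2}(\Sigma,\R^n)$ which is a conformal immersion off a
finite set, has $\int_\Sigma|A|^2d\mu_g<\infty$, and satisfies
$$
u=m(x)\log|z|+O(1),\qquad m(x)\in\N_0,
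$$
in a chart centered at any $x\in\Sigma$. Such a map has finite area, so it is
also a branched conformal immersion in the sense of \cite{KL}. It is unbranched,
i.e.\ a conformal immersion of $\Sigma$, exactly when $m\equiv0$.

In the following, $\Delta w$ stands for the distribution $\Delta_hw\,d\mu_h$,
which is independent of the conformal metric $h$.

\begin{lem}\label{log}
Let $f:\Sigma\to\R^n$ be a branched conformal immersion. Then
\begin{equation}\label{area}
\int_\Sigma\frac{4\,d\mu_g}{(1+|f|^2)^2}\leq\W(f).
\end{equation}
For each $y\in\R^n$ the function $w=\log|f-y|$ is integrable, and
$\nu_y=\Delta w+\frac18|H|^2\mu_g$ is a nonnegative measure with
\begin{equation}\label{atoms}
\nu_y(\Sigma)=\tfrac12\W(f),\qquad
\nu_y(\{x\})\geq2\pi\big(m(x)+1\big)\quad\mbox{for }x\in f^{-1}\{y\}.
\end{equation}
\end{lem}

\begin{proof}
Put $X=f-y$, $\varrho^2=|X|^2+\eps^2$ and
$w_\eps=\log\varrho\in W^{2,2}(\Sigma)$. Using $\Delta f=e^{2u}H$ we compute
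almost everywhere
$$
e^{-2u}\Delta w_\eps+\frac18|H|^2
=\frac{2+\langle X,H\rangle}{\varrho^2}-\frac{2|X^\top|^2}{\varrho^4}+\frac18|H|^2
=2\Big|\frac{X^\perp}{\varrho^2}+\frac H4\Big|^2+\frac{2\eps^2}{\varrho^4}.
$$
Thus $\Delta w_\eps+\frac18|H|^2\mu_g$ is nonnegative, and its mass is
$\frac12\W(f)$. The choice $\eps=1$, $y=0$ gives \eqref{area}. Moreover
$\|\Delta w_\eps\|_{L^1}\leq\W(f)$. Applying \eqref{chain} with a closed disk on
which $f\neq y$, we see that $w_\eps$ stays bounded in $L^2(\Sigma)$ as
$\eps\searrow0$. By monotone convergence $w_\eps\to w$ in $L^2(\Sigma)$, so
$\nu_y$ is a nonnegative measure of mass $\frac12\W(f)$.

Now let $f(x)=y$, and let $\bar w(r)$ be the mean of $w$ on $\partial D_r$ in a
chart centered at $x$. For almost every $r$ we have
$2\pi r\bar w'(r)=(\Delta w)(D_r)$, which tends to $\nu_y(\{x\})$ as
$r\searrow0$. Hence $\bar w(r)/\log r\to\nu_y(\{x\})/2\pi$. On the other hand
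$|Df|\leq C|z|^{m(x)}$ implies $\bar w(r)\leq(m(x)+1)\log r+C$. Dividing by
$\log r<0$ completes the proof.
\end{proof}

\section{Compactness for converging conformal structures}

We use the continuous dependence of isothermal charts in the following form, see
\cite{AB,ES}. Let $h_k\to h$ smoothly near a point $x$ of an oriented surface.
Then there are charts $\varphi_k$ and $\varphi$, defined near $\overline{D_2}$
and holomorphic for $h_k$ and $h$ respectively, such that $\varphi(0)=x$ and
$\varphi_k\to\varphi$ smoothly. By rescaling, their images can be made
arbitrarily small.

The next proposition will be applied to a closed surface $M$ in this section,
and to a cylinder in the next one. Let $\Sigma_k$ be closed Riemann surfaces of
genus $p$, with smooth conformal metrics $h_k$ satisfying
$\int_{\Sigma_k}|K_{h_k}|\,d\mu_{h_k}\leq C$. Let $M$ be a Riemann surface with a
smooth conformal metric $h$. We assume that open sets $M_k$ exhausting $M$ are
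identified with subsets of $\Sigma_k$, preserving the orientation, in such a way
that $h_k\to h$ in $C^\infty_{loc}(M)$.

\begin{pro}\label{local}
In this situation let $f_k:\Sigma_k\to\R^n$ be conformal immersions with induced
metrics $g_k=e^{2\lambda_k}h_k$ and $\W(f_k)\leq\Lambda$.
\begin{itemize}
\item[{\rm(a)}] For any disk $B\subset\subset M$, the functions
$\lambda_k-(\lambda_k)_B$ are bounded in $L^2_{loc}(M)$.
\item[{\rm(b)}] After dilating and translating the $f_k$ and passing to a
subsequence, there are a finite set $\cS\subset M$ and a conformal immersion $f$
of $M\setminus\cS$ with the following properties. On compact subsets of
$M\setminus\cS$ the $\lambda_k$ are uniformly bounded, and $f_k\to f$ uniformly
and weakly in $W^{2,2}$, with $Df_k\to Df$ almost everywhere. If
$\int_{M_k}|A_k|^2d\mu_{g_k}\to0$, then $\cS=\emptyset$.
\end{itemize}
\end{pro}

\begin{proof}
From \eqref{liouville} and \eqref{total} we have
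\begin{equation}\label{l1}
\int_{\Sigma_k}|\Delta_{h_k}\lambda_k|\,d\mu_{h_k}\leq C .
\end{equation}
Any compact subset of $M$ is contained in a connected union of finitely many
disks $\varphi(D_{1/2})$, with $\varphi$ as above. On each of these
disks, Lemma \ref{osc} applied in the charts $\varphi_k$ bounds $\lambda_k$ in
$L^2$ up to an additive constant. Comparing the constants on the overlaps
proves (a).

For (b) we fix $B$ and dilate so that $(\lambda_k)_B=0$. By \eqref{total} we may
assume that the measures $|A_k|^2\mu_{g_k}$ converge on $M$ to a finite measure
$\alpha$. Let $\cS$ be the set of points with $\alpha(\{x\})\geq2\pi$. Around
$x\notin\cS$ choose the charts so small that
$\alpha(\varphi(\overline D))<2\pi$. For large $k$ the maps $f_k\circ\varphi_k$
satisfy the hypotheses of Proposition \ref{mean}, and their conformal factors
$u_k=\lambda_k\circ\varphi_k+O(1)$ are bounded in $L^2(D)$ by (a). Thus
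\eqref{sup} gives $|u_k|\leq C$ on $D_{1/2}$, and consequently
$$
\|D(f_k\circ\varphi_k)\|_{L^\infty(D_{1/2})}
+\|\Delta(f_k\circ\varphi_k)\|_{L^2(D_{1/2})}\leq C(1+\sqrt\Lambda).
$$
Translate so that $f_k$ vanishes at a fixed point of the connected set
$M\setminus\cS$. Then the $f_k$ are locally bounded in
$W^{1,\infty}\cap W^{2,2}$ on $M\setminus\cS$, and a subsequence converges as
stated to some $f$. Since $e^{2\lambda_k}h_k$ converges almost everywhere to the
metric induced by $f$, the limit is a conformal immersion.
\end{proof}

\begin{thm}\label{converge}
Let $f_k:\Sigma_k\to\R^n$ be conformal immersions of closed Riemann surfaces of
genus $p\geq0$, with $\W(f_k)\leq\Lambda<\infty$. Suppose that for some
diffeomorphisms $\phi_k:\Sigma\to\Sigma_k$ the pulled back complex structures
converge smoothly to that of $\Sigma$. Then for a subsequence there are M\"obius
transformations $\sigma_k$, a finite set $\cS\subset\Sigma$ and a branched
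conformal immersion $f:\Sigma\to\R^n$ such that
$$
\sigma_k\circ f_k\circ\phi_k\to f\quad\mbox{weakly in }
W^{2,2}_{loc}(\Sigma\setminus\cS,\R^n),
\qquad \W(f)\leq\liminf_{k\to\infty}\W(f_k).
$$
If $\Lambda<8\pi$, then $f$ is unbranched and a topological embedding.
\end{thm}

\begin{proof}
We identify $\Sigma_k$ with $\Sigma$ by $\phi_k$, and denote the complex
structures by $J_k$. Given a smooth conformal metric $h$ on $\Sigma$, the metrics
$h_k=\frac12(h+h(J_k\,\cdot,J_k\,\cdot))$ are conformal for $J_k$ and converge
smoothly to $h$. So we can normalize the $f_k$ as in Proposition \ref{local}(b),
with $M=\Sigma$.

The limit may be unbounded, and we therefore pass to the sphere. Let
$\Pi:\R^n\to S^n\subset\R^{n+1}$ be the inverse of stereographic projection from
the north pole. It is the restriction of a M\"obius transformation of
$\R^{n+1}$, and it stretches lengths at $y$ by $2/(1+|y|^2)$. The conformal
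immersions $F_k=\Pi\circ f_k$ thus have $\W(F_k)\leq\Lambda$, and by \eqref{area}
their area is at most $\Lambda$. They converge in the sense of Proposition
\ref{local}(b) to a conformal immersion $F:\Sigma\setminus\cS\to S^n$. Their
conformal factors are bounded on a disk away from $\cS$, hence bounded in
$L^2(\Sigma)$ by Proposition \ref{local}(a). By Fatou's lemma, lower
semicontinuity and \eqref{total}, the map $F$ has finite area, and its conformal
factor and second fundamental form are square integrable. We apply Proposition
\ref{mean} and Corollary \ref{branch} on small disks around the points of $\cS$,
and conclude that $F$ is a branched conformal immersion of $\Sigma$.

As $n\geq3$, the Lipschitz images $F(\Sigma)$ and $F_k(\Sigma)$ are null sets in
$S^n$. Choose a rotation $R$ which moves a point outside their union to the north
pole. Then $\Pi^{-1}\circ R$ is smooth and conformal near the compact set
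$F(\Sigma)$, and $\sigma=\Pi^{-1}\circ R\circ\Pi$ is a M\"obius transformation.
We obtain
$$
\sigma\circ f_k\to f:=\Pi^{-1}\circ R\circ F\quad\mbox{weakly in }
W^{2,2}_{loc}(\Sigma\setminus\cS,\R^n).
$$
Since $\W(\sigma\circ f_k)=\W(f_k)$, lower semicontinuity gives
$\W(f)\leq\liminf\W(f_k)$ and $\int|A_f|^2d\mu_g<\infty$. Thus $f$ is a branched
conformal immersion. Finally, \eqref{atoms} shows that
$$
4\pi\sum_{x\in f^{-1}\{y\}}\big(m(x)+1\big)\leq\W(f)\qquad\mbox{for all }y\in\R^n.
$$
For $\Lambda<8\pi$ this means that $m\equiv0$ and that $f$ is injective.
\end{proof}

\section{The energy bound for diverging conformal structures}

\subsection{Finding a flat neck}

Let $Z=\C/2\pi i\Z$ with coordinate $z=t+i\theta$, and $Z_R=\{|t|<R\}$. We regard
$\C$ as the plane $\R^2\times\{0\}\subset\R^n$.

Suppose that the closed Riemann surfaces $\Sigma_k$ of genus $p\geq1$ diverge in
moduli space, i.e.\ they leave every compact subset. For $p=1$ this means that
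$\Sigma_k=\C/(2\pi i\Z+c_k\Z)$ with ${\rm Re}\,c_k\to\infty$. We then take
$h_k=|dz|^2$ and $T_k=\frac12{\rm Re}\,c_k$. For $p\geq2$, Mumford's theorem
\cite{Mu} provides simple closed geodesics for the hyperbolic metrics, with
lengths $2\pi\ell_k\to0$. By the collar lemma \cite[Chapter 4]{Bu}, such a
geodesic has a neighborhood isometric to
$$
\big\{z\in Z:\ \ell_k|t|<{\rm arccot}(\sinh\pi\ell_k)\big\}\quad
\mbox{with the metric }\ \frac{\ell_k^2}{\cos^2(\ell_kt)}\,|dz|^2 .
$$
In this case we let $h_k$ be the hyperbolic metric divided by $\ell_k^2$, and
$T_k=\ell_k^{-1/2}$.

In both cases we have $\int|K_{h_k}|\,d\mu_{h_k}=4\pi(p-1)$, and for large $k$
there are holomorphic embeddings $Z_{T_k}\subset\Sigma_k$ with $T_k\to\infty$.
On $Z_{T_k}$ the difference $h_k-|dz|^2$ tends to zero uniformly with all
derivatives. The circles $\{t={\rm const}\}$ are not contractible in $\Sigma_k$.

\begin{lem}\label{neck}
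Let $f_k:\Sigma_k\to\R^n$ be conformal immersions with $\W(f_k)\leq\Lambda$.
After passing to a subsequence and composing with similarities of $\R^n$, there
are holomorphic embeddings $Z_{R_k}\subset\Sigma_k$ with $R_k\to\infty$ and
noncontractible core $\{t=0\}$, and an integer $m\geq1$, such that
$$
f_k\to e^{mz}\quad\mbox{locally uniformly and strongly in }W^{2,2}_{loc}(Z,\R^n).
$$
\end{lem}

\begin{proof}
Cut $Z_{T_k}$ into $\lfloor\sqrt{T_k}\rfloor$ cylinders of equal length. By
\eqref{total} we can select one of them, which after a shift in $t$ is
$Z_{R_k}$, such that
$$
R_k\to\infty,\qquad\int_{Z_{R_k}}|A_k|^2\,d\mu_{g_k}\to0 .
$$
Proposition \ref{local} yields a limiting conformal immersion $f:Z\to\R^n$ with
$A=0$. By \eqref{frame} the oriented plane $e_1\wedge e_2$ is constant. After a
rigid motion, $f$ is therefore a holomorphic map into $\C$, and $u=\log|f'|$ is
harmonic.

The cylinder $Z$ contains embedded disks $D_2(z)$ around all its points. By
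Lemma \ref{osc} and \eqref{l1}, we have in the limit
$\|u-u_{D_1(z)}\|_{L^2(D_1(z))}\leq C$ with $C$ independent of $z$. Hence $Du$
is bounded, and $f''/f'=2\,\partial u/\partial z$ is constant by Liouville's
theorem. Thus $f'=c\,e^{mz}$ with $c\neq0$. Periodicity of $f'$ gives $m\in\Z$,
and periodicity of $f$ excludes $m=0$. Replacing $z$ by $-z$ if necessary and
applying a similarity, we arrive at $f=e^{mz}$ with $m\geq1$. The convergence is
strong because $\Delta(f_k-f)=e^{2u_k}H_k\to0$ in $L^2_{loc}(Z)$.
\end{proof}

\subsection{Counting sheets and cutting the neck}

\begin{thm}\label{diverge}
Let $f_k:\Sigma_k\to\R^n$ be conformal immersions of closed Riemann surfaces of
genus $p\geq1$. If the $\Sigma_k$ diverge in moduli space, then
$$
\liminf_{k\to\infty}\W(f_k)\geq\min(8\pi,\omega^n_p).
$$
In particular, the lower bound is $8\pi$ for tori.
\end{thm}

\begin{proof}
We may assume that $\W(f_k)\to W<8\pi$, and that the $f_k$ are normalized as in
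Lemma \ref{neck}.

\medskip\noindent
{\it Step 1. We have $m=1$, and the core separates $\Sigma_k$ for large $k$.}
Fix $R\geq2$ and a function $\eta\in C^\infty_0((-R,R))$ with $0\leq\eta\leq1$,
$\eta=1$ on $[1-R,R-1]$ and $|\eta''|\leq C$. For any unit vectors
$y_k\in\R^n$, Lemma \ref{neck} shows that on the support of $\eta''(t)$
$$
\log|f_k-y_k|=m\max(t,0)+O(e^{-R})+o(1)\qquad\mbox{as }k\to\infty .
$$
Let $\nu_k$ be the measure which Lemma \ref{log} associates to $f_k$ and $y_k$.
Since $\int_0^\infty t\,\eta''(t)\,dt=1$, we get
\begin{equation}\label{neckmass}
\nu_k(Z_R)\geq\int\eta\,d\nu_k\geq\int_Z\eta''\log|f_k-y_k|\,dt\,d\theta
\geq2\pi m-Ce^{-R}-o(1).
\end{equation}
The total mass of $\nu_k$ is $\frac12\W(f_k)$. Letting $k\to\infty$ and then
$R\to\infty$ gives $W\geq4\pi m$, and so $m=1$.

Suppose that along a subsequence the core does not separate. Then
$\Sigma_k\setminus Z_R$ is connected. On its two boundary circles $|f_k|$ tends
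to $e^{-R}$ and to $e^R$, so for large $k$ it contains a point $x_k$ with
$|f_k(x_k)|=1$. We choose $y_k=f_k(x_k)$. By \eqref{atoms}, the measure $\nu_k$
then has an atom of mass at least $2\pi$ outside $Z_R$. Adding this to
\eqref{neckmass} yields $W\geq8\pi$, a contradiction.

This proves the theorem for $p=1$, since a noncontractible simple closed curve
does not separate a torus. For $p\geq2$, neither side of the core is a disk.
Passing to a subsequence, the two sides have fixed genera $p_1,p_2\geq1$ with
$p_1+p_2=p$.

\medskip\noindent
{\it Step 2. We have $W+4\pi\geq\beta^n_{p_1}+\beta^n_{p_2}$.}
Embed $Z$ into $\C\cup\{\infty\}$ by $\zeta=e^z$, and consider the round spheres
$$
\Phi_k:\C\cup\{\infty\}\to\C\times\R\subset\R^n,\qquad
\Phi_k(\zeta)=\frac{(\zeta,|\zeta|^2/k)}{1+|\zeta|^2/k^2}.
$$
We have $\W(\Phi_k)=4\pi$ and $\Phi_k\to e^z$ in $C^\infty_{loc}(Z)$, hence
$f_k-\Phi_k\to0$ in $W^{2,2}(Z_1)$. By Fubini's theorem there are
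$t_k\in(-1,1)$ such that the traces
$$
a^k=(f_k-\Phi_k)(t_k,\cdot),\qquad b^k=\partial_t(f_k-\Phi_k)(t_k,\cdot)
$$
tend to zero in $W^{2,2}(S^1)$ and in $W^{1,2}(S^1)$, respectively. Denote their
Fourier coefficients by $a^k_j$ and $b^k_j$. Fix $\chi\in C^\infty_0((-1,1))$
with $\chi=1$ near $0$, put $\langle j\rangle=1+|j|$, and define
$$
E_k(t_k+s,\theta)=\sum_{j\in\Z}(a^k_j+s\,b^k_j)\,\chi(\langle j\rangle s)\,
e^{ij\theta}.
$$
The derivatives of order $l\leq2$ of the $j$-th term are bounded by
$C(\langle j\rangle^l|a^k_j|+\langle j\rangle^{l-1}|b^k_j|)$. Using
Cauchy--Schwarz for $l\leq1$ and Parseval's identity for $l=2$, we get
$$
\|E_k\|_{C^1(Z)}+\|E_k\|_{W^{2,2}(Z)}\leq
C\big(\|a^k\|_{W^{2,2}(S^1)}+\|b^k\|_{W^{1,2}(S^1)}\big)\to0 .
$$
Moreover $E_k$ is supported in $Z_2$ and has Cauchy data $(a^k,b^k)$ on
$\{t=t_k\}$. Thus for large $k$ the map $\Psi_k=\Phi_k+E_k$ is a nondegenerate
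$W^{2,2}$ map of the sphere with $\W(\Psi_k)\to4\pi$, and it agrees with $f_k$
to first order along $\{t=t_k\}$.

Now cut both $\Sigma_k$ and the sphere along this circle. Join the side
$t<t_k$ of $\Sigma_k$ to the side $t>t_k$ of the sphere, and join the two
remaining pieces likewise. This produces closed oriented surfaces of genus $p_1$
and $p_2$, with $z$ as a coordinate across the seams. Since the Cauchy data match,
$f_k$ and $\Psi_k$ fit together to nondegenerate $W^{2,2}$ maps on both surfaces.
Their energies add up to $\W(f_k)+\W(\Psi_k)$, so Lemma \ref{smooth} proves the
claim of Step 2. We conclude that
$$
W\geq4\pi+(\beta^n_{p_1}-4\pi)+(\beta^n_{p_2}-4\pi)\geq\omega^n_p .\qedhere
$$
\end{proof}

{\small
\begin{thebibliography}{LMR}

\bibitem[AB]{AB} L. Ahlfors and L. Bers: Riemann's mapping theorem for variable
metrics, {\em Ann. of Math.} {\bf 72} (1960), 385--404.

\bibitem[BR]{BR} Y. Bernard and T. Rivi\`ere: Energy quantization for Willmore
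surfaces and applications, {\em Ann. of Math.} {\bf 180} (2014), 87--136.

\bibitem[Bu]{Bu} P. Buser: Geometry and spectra of compact Riemann surfaces,
{\em Progress in Mathematics} {\bf 106}, Birkh\"auser, Boston (1992).

\bibitem[CL]{CL} J. Chen and Y. Li: Bubble tree of a class of conformal mappings
and applications to Willmore functional, arXiv:1112.1818 (2011).

\bibitem[ES]{ES} C. Earle and A. Schatz: Teichm\"uller theory for surfaces with
boundary, {\em J. Differential Geom.} {\bf 4} (1970), 169--185.

\bibitem[H]{H} F. H\'elein: Harmonic maps, conservation laws and moving frames,
second edition, Cambridge University Press, Cambridge (2002).

\bibitem[KL]{KL} E. Kuwert and Y. Li: $W^{2,2}$-conformal immersions of a closed
Riemann surface into $\R^n$, {\em Comm. Anal. Geom.} {\bf 20} (2012), 313--340;
arXiv:1007.3967.

\bibitem[KS]{KS} E. Kuwert and R. Sch\"atzle: Closed surfaces with bounds on
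their Willmore energy, {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} {\bf 11}
(2012), 605--634.

\bibitem[LMR]{LMR} T. Lan, D. Martino and T. Rivi\`ere: The analysis of Willmore
surfaces and its generalizations in higher dimensions, arXiv:2511.01777 (2025).

\bibitem[LR]{LR} P. Laurain and T. Rivi\`ere: Optimal estimate for the gradient
of Green's function on degenerating surfaces and applications, arXiv:1307.5425
(2013).

\bibitem[LS]{LS} Y. Li and R. Sun: Integral gradient estimates on a closed
surface, arXiv:2507.12790 (2025).

\bibitem[LY]{LY} P. Li and S.-T. Yau: A new conformal invariant and its
applications to the Willmore conjecture and the first eigenvalue of compact
surfaces, {\em Invent. Math.} {\bf 69} (1982), 269--291.

\bibitem[MS]{MS} S. M\"uller and V. \v{S}ver\'ak: On surfaces of finite total
curvature, {\em J. Differential Geom.} {\bf 42} (1995), 229--258.

\bibitem[Mu]{Mu} D. Mumford: A remark on Mahler's compactness theorem,
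{\em Proc. Amer. Math. Soc.} {\bf 28} (1971), 289--294.

\bibitem[R1]{R1} T. Rivi\`ere: Variational principles for immersed surfaces with
$L^2$-bounded second fundamental form, {\em J. Reine Angew. Math.} {\bf 695}
(2014), 41--98.

\bibitem[R2]{R2} T. Rivi\`ere: Lipschitz conformal immersions from degenerating
Riemann surfaces with $L^2$-bounded second fundamental forms, {\em Adv. Calc.
Var.} {\bf 6} (2013), 1--31.

\bibitem[SSW]{SSW} C. Scharrer, M. Schlierf and A. West: Bubble classification
of immersions at the boundary of the moduli space with $8\pi$ Willmore energy,
arXiv:2604.05932 (2026).

\bibitem[SU]{SU} R. Schoen and K. Uhlenbeck: Boundary regularity and the
Dirichlet problem for harmonic maps, {\em J. Differential Geom.} {\bf 18} (1983),
253--268.

\bibitem[S]{S} L. Simon: Existence of surfaces minimizing the Willmore
functional, {\em Comm. Anal. Geom.} {\bf 1} (1993), 281--326.

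\bibitem[To]{To} P. Topping: The optimal constant in Wente's $L^\infty$ estimate,
{\em Comment. Math. Helv.} {\bf 72} (1997), 316--328.

\bibitem[We]{We} H. Wente: An existence theorem for surfaces of constant mean
curvature, {\em J. Math. Anal. Appl.} {\bf 26} (1969), 318--344.

\end{thebibliography}}

\end{document}
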